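\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\hB}{\dot B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On bounded steady solutions of the Hall-MHD system:\\ large forces, non-uniqueness and the Onsager exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the viscous and resistive stationary Hall-magnetohydrodynamic (Hall-MHD) system in $\R^3$. For forces of arbitrary size and every $0<s<1/2$, we construct infinitely many weak solutions with $u\in H^1\cap L^\infty$ and $B\in H^s\cap L^\infty$. They lie in the critical Besov spaces $\hB^{3/p-1}_{p,1}$ for $p>3-2s$. When the forces vanish, there are nonzero solutions which are arbitrarily small in these spaces, although every such solution with a uniformly continuous magnetic field is zero. Without resistivity, the construction gives Onsager's conjecture for \emph{steady} Euler flows in the $L^3$ scale: for every $\sigma<1$ there is a bounded, compactly supported steady flow in $B^{\sigma/3}_{3,\infty}$ which violates the local energy balance.

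\vskip1pc\noindent
keywords: Hall-MHD system, steady solutions, non-uniqueness, Besov spaces, Onsager's conjecture
\end{abstract}

\section{Introduction}

\subsection{Model and results}
Let $\mu,\nu,h>0$. The velocity $u$, the magnetic field $B$ and the pressure $\mathfrak p$ of a steady Hall-MHD flow in $\R^3$, driven by forces $f$ and $g$, satisfy
\begin{equation}\label{eq:H}
\left\{\begin{aligned}
&-\mu\Delta u+\dv(u\otimes u-B\otimes B)+\nabla\mathfrak p=f,\\
&-\nu\Delta B+\curl\big(h\dv(B\otimes B)-u\times B\big)=g,\\
&\dv u=\dv B=0.
\end{aligned}\right.
\end{equation}
We have used $(\curl B)\times B=\dv(B\otimes B)-\nabla|B|^2/2$. A \emph{weak solution} is a pair $(u,B)\in L^2_{\rm loc}$ which satisfies \eqref{eq:H} in the sense of distributions for some $\mathfrak p$.

For $h=0$, the system has the scaling of the Navier-Stokes equations. It is then well-posed for small data, with solutions in the critical spaces $\hB^{3/p-1}_{p,r}$, $p<3$. Tan-Tsurumi-Zhang \cite{TTZ} proved small data well-posedness for $h>0$ by placing $\curl B$, as well as $u$ and $B$, in such spaces. Ferreira-da Silva \cite{FS} treated Besov-Morrey spaces. In the class $B\in H^1_{\rm loc}$, Chae-Wolf \cite{CW} proved partial regularity, and Zeng-Zhang \cite{ZZ} proved regularity when $B$ is bounded.

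In the opposite direction, nonzero steady solutions of the unforced Navier-Stokes equations were found by Fujii \cite{Fu} in critical spaces with $p\geq3$, by Cheskidov-Hou \cite{CH} in spaces of negative regularity, and by Zhao \cite{Zh} in $L^2(\R^3)$. See Qu-Zhang \cite{QZ} for the MHD system. Convex integration was applied to the time-dependent Hall-MHD system by Dai \cite{Da}. The closest work that we know is that of Peng \cite{Pe}, who constructed steady solutions of the electron MHD equation (the second line of \eqref{eq:H} with $u=g=0$) in $H^s(\mathbb T^3)$ for some small $s>0$.

Two questions remain. Is \eqref{eq:H} solvable in $\hB^{3/p-1}_{p,r}$ for \emph{large} forces? And is the condition on $\curl B$ really needed for uniqueness? We answer both for $p>2$. For $0<s<1/2$, set
\[
S_s:=\big\{(u,B):\ u\in H^1\cap L^\infty(\R^3),\ B\in H^s\cap L^\infty(\R^3)\big\}.
\]

\begin{thm}\label{thm:1}
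Let $0<s<1/2$. Let $f=\dv F$ and $g=\curl G$, where $F,G\in L^{6/5}\cap L^\infty(\R^3)$ are of arbitrary size. Then \eqref{eq:H} has infinitely many weak solutions in $S_s$.
\end{thm}

\begin{thm}\label{thm:2}
Let $f=g=0$.
\begin{enumerate}[$(1)$]
\item For every $0<s<1/2$ there are nonzero weak solutions $(u_n,B_n)\in S_s$ such that
\[
\|B_n\|_{L^\infty}\leq C_s\,\nu/h,\qquad \|u_n\|_{H^1\cap L^\infty}+\|B_n\|_{H^s}\to0 .
\]
\item Let $(u,B)\in L^2\cap L^\infty$ be a weak solution. If $B$ is uniformly continuous, or if $\|B\|_{L^\infty}\leq\nu/(8h)$, then $u=B=0$.
\end{enumerate}
\end{thm}

For $3-2s<p<3$, interpolation gives
\[
\|B\|_{\hB^{3/p-1}_{p,1}}\lesssim\|B\|_{B^{2s/p}_{p,\infty}}\lesssim\|B\|_{L^\infty}^{1-2/p}\|B\|_{H^s}^{2/p}.
\]
Since the critical spaces increase with $p$ and $r$, we obtain the following consequence.

\begin{cor}\label{cor}
Let $2<p\leq\infty$ and $1\leq r\leq\infty$. For all $f,g\in C_c^\infty(\R^3)$ with $\int f=0$ and $\dv g=0$, system \eqref{eq:H} has infinitely many weak solutions in $\hB^{3/p-1}_{p,r}\cap L^2\cap L^\infty$. If $f=g=0$, every ball of $\hB^{3/p-1}_{p,r}$ centred at the origin contains infinitely many of them.
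\end{cor}

The core of the construction also works for $\nu=0$, where it produces magnetohydrostatic equilibria, that is, steady Euler flows.

\begin{thm}\label{thm:3}
For every $0<\sigma<1$ there are compactly supported $B,\mathfrak p\in L^\infty(\R^3)$ such that
\[
\dv(B\otimes B)+\nabla\mathfrak p=0,\qquad\dv B=0,\qquad B\in B^{\sigma/p}_{p,\infty}\ \text{ for all }1\leq p<\infty,
\]
and $\dv\big((|B|^2/2+\mathfrak p)B\big)\neq0$.
\end{thm}

Some comments are in order.
\begin{itemize}
\item For $h=0$, bounded solutions of the unforced system are smooth, and those in $L^2$ vanish. Thus Theorem \ref{thm:2} (1) is due to the Hall term. Part (2) shows that $L^\infty$ cannot be replaced by the uniformly continuous functions, and that the amplitude $\nu/h$ is optimal up to a constant.
\item The local energy balance holds in $B^{\beta}_{3,\infty}$ for $\beta>1/3$ \cite{CET,DR}. Hence the exponent in Theorem \ref{thm:3} is sharp up to the endpoint. See \cite{DI} for $BV\cap L^\infty$. Time-dependent flows just below the Onsager exponent were constructed by Isett \cite{Is} and, in $H^{1/2-}$, by Novack-Vicol \cite{NV}. For steady flows, convex integration gave bounded solutions \cite{CS} and solutions with a small H\"older exponent \cite{EPP}. We know of no earlier steady example near the exponent $1/3$.
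\item The solutions in Theorem \ref{thm:2} (1) have $\nabla B\notin L^2$ (see Section \ref{sec:rigid}). We make no claim about the Liouville problem for finite Dirichlet integral, or about Corollary \ref{cor} for $p\leq2$.
\end{itemize}

\subsection{Main idea}
We use convex integration by laminates, in the tradition of M\"uller-\v Sver\'ak \cite{MS} and De Lellis-Sz\'ekelyhidi \cite{DS}. The use of concentration against dissipation comes from \cite{BV}, branching near the boundary from \cite{KM}, piecewise quadratic approximation from \cite{Ki}, and the derivation of fractional regularity from the sizes of the pieces from \cite{RZZ}.

\begin{itemize}
\item By scaling, $\nu$ is small. We remove a constant error stress of size $e\ll1$ in a cube by plane sheets of amplitude one and volume fraction about $e$. The sheets are tangent to the ambient field, so they create no transport error. The resistive error, of size $\nu$, is essentially confined to them. They point against the ambient field, which keeps $B$ bounded.
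\item After each step, the field and the error are again constant on the cubes of a partition. If $e_Q$ is the error and $r_Q$ the side of a cube, each step halves the sum $\sum_Qe_Q^\gamma r_Q^{2+\gamma}$. Here $\gamma>0$ is arbitrarily small, and this gives the exponents above.
\item The velocity is close to a multiple of the magnetic potential. What remains of the coupling is smoother, and a second iteration absorbs it. A large force is simply put into the initial error.
\end{itemize}

\section{Toolbox in analysis}
Fix $0<\sigma<1$, and put
\[
\gamma:=(1-\sigma)/3,\qquad d:=2+\gamma,\qquad\alpha:=1-\gamma .
\]
All constants may depend on $\sigma$. We write $x\odot y:=x\otimes y+y\otimes x$ and $DA:=\nabla A+(\nabla A)^\top$. For vector-valued distributions, $U\equiv V$ means that $U-V$ is a gradient.

\subsection{Partitions and functional spaces}
Cubes are open and parallel to the axes, and $r_Q$ is the side of $Q$. A \emph{partition} of a cube is a countable family of disjoint subcubes which covers it up to a null set. The \emph{content} of a family of cubes is $|\CQ|:=\sum_{Q\in\CQ}r_Q^d$. We set
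\[
[\phi]_Q:=r_Q^\alpha\sup_{x\neq y\in Q}\frac{|\phi(x)-\phi(y)|}{|x-y|^\alpha},\qquad\|\phi\|_Q:=\sup_Q|\phi|+[\phi]_Q .
\]
This norm is submultiplicative, and $[\phi]_P\leq(r_P/r_Q)^\alpha[\phi]_Q$ for $P\subset Q$. On $Q$, the function $\phi$ differs from its value at the centre by at most $[\phi]_Q$.

\begin{lem}\label{lem:cut}
Given a cube $P$ and $J\geq1$ planes, there is a partition of $P$ into cubes which do not meet the planes, such that for every $0<\theta\leq1$ the cubes of side at most $\theta r_P$ have content at most $CJ\theta^\gamma r_P^d$.
\end{lem}
\begin{proof}
Take the maximal dyadic subcubes which avoid the planes. At most $CJ4^j$ of them have side $2^{-j}r_P$, because their parents meet a plane. Now sum over $j$.
\end{proof}

\begin{lem}\label{lem:besov}
Let $\CQ$ be a partition of a cube, with $r_Q\leq1$ for $Q\in\CQ$, and let $\phi$ vanish outside that cube. If $\|\phi\|_Q\leq\min(1,a/r_Q)$ for all $Q\in\CQ$, then $\|\phi\|_{B^\sigma_{1,\infty}}\lesssim a^{2\gamma}|\CQ|$.
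\end{lem}
\begin{proof}
Recall that $\|\phi\|_{B^\sigma_{1,\infty}}\sim\|\phi\|_{L^1}+\sup_y|y|^{-\sigma}\|\phi(\cdot+y)-\phi\|_{L^1}$. As $\sigma\leq\alpha$, the norm of $\phi\one_Q$ is at most $C\|\phi\|_Qr_Q^{3-\sigma}$. It remains to use $\|\phi\|_Q\leq(a/r_Q)^{2\gamma}$ and $3-\sigma-2\gamma=d$.
\end{proof}

The same characterization by differences gives
\begin{equation}\label{eq:interp}
\|\phi\|_{B^{\sigma/p}_{p,\infty}}\lesssim\|\phi\|_{L^\infty}^{1-1/p}\|\phi\|_{B^\sigma_{1,\infty}}^{1/p},\qquad1\leq p<\infty .
\end{equation}
Let $W^{2,\infty}_0(Q)$ denote the functions of $W^{2,\infty}(\R^3)$ which vanish outside $Q$.

\begin{lem}\label{lem:flat}
Let $W\in C^{2,\alpha}(\overline Q)$. There are a partition $\CQ$ of $Q$ and a function $\widetilde W\in W+W_0^{2,\infty}(Q)$ such that $\nabla^2\widetilde W$ is constant on each cube of $\CQ$, and
\[
|\CQ|\lesssim r_Q^d,\qquad\|\nabla^2(\widetilde W-W)\|_{L^\infty}\lesssim[\nabla^2W]_Q .
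\]
\end{lem}
\begin{proof}
We may assume $r_Q=1$. Let $z_1,\dots,z_5$ be the three coordinate vectors, $(1,1,1)$ and $(1,2,3)$. Any three of them are independent. Let $\beta$ be the density of $\sum t_iz_i$, where the $t_i$ are independent and uniform on $[-\frac12,\frac12]$. This box spline is $C^1$, and off finitely many planes it is locally a polynomial of degree at most two \cite[Chapter I]{BHR}.

We have $\widehat\beta(\xi)=\prod_i\frac{\sin(\xi\cdot z_i/2)}{\xi\cdot z_i/2}$, and at least three factors vanish at each point of $2\pi\Z^3\setminus\{0\}$. For a polynomial $\phi$ of degree at most two, Poisson's formula therefore gives
\[
\sum_{n\in\Z^3}\phi(n)\beta(x-n)=\beta*\phi(x)=\phi(x)+\tfrac1{24}\sum_i\partial_{z_i}^2\phi .
\]
Hence the local operator
\[
I_\ell W(x):=\sum_{n\in\Z^3}\Big(W-\frac{\ell^2}{24}\sum_i\partial_{z_i}^2W\Big)(\ell n)\,\beta(x/\ell-n),\qquad 1/\ell\in\mathbb N,
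\]
reproduces such polynomials. By Taylor's formula, at distance at least $10\ell$ from $\partial Q$,
\[
|\nabla^j(I_\ell W-W)|\lesssim\ell^{2+\alpha-j}[\nabla^2W]_Q,\qquad j\leq2 .
\]

Take a cut-off $\zeta$ with $|\nabla^j\zeta|\lesssim\ell^{-j}$, equal to $0$ within $10\ell$ of $\partial Q$ and to $1$ beyond $20\ell$. Put $W_1:=W+\zeta(I_\ell W-W)$, so that $|\nabla^2(W_1-W)|\lesssim\ell^\alpha[\nabla^2W]_Q$. Divide $Q$ into cubes of side $\ell$. In each of them apply Lemma \ref{lem:cut} to the boundedly many planes across which $\nabla^2I_\ell W$ jumps.

Call a resulting cube $P$ \emph{unfinished} if $\zeta$ is not identically $1$ on it. On the other cubes $\nabla^2W_1$ is constant. The unfinished cubes have content at most $C\ell^{-2}\ell^d=C\ell^\gamma$, and on them $[\nabla^2W_1]_P\leq C\ell^\alpha[\nabla^2W]_Q$. Fix $\ell$ so that $C\ell^\gamma$ and $C\ell^\alpha$ are at most $1/2$, and repeat the procedure in every unfinished cube. Both the contents and the increments of the Hessian decay geometrically, which proves the lemma.
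\end{proof}

\subsection{Potentials}
For a symmetric matrix field $\Phi$, set $(\CK\Phi)_{ij}:=\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_m\Phi_{ln}$, with summation over repeated indices. This field is symmetric and divergence free. Let $[k]$ be the matrix of $x\mapsto k\times x$. If $|k|=1$ and $S$ is symmetric with $Sk=0$, then
\begin{equation}\label{eq:K}
\CK\big(\Gamma(k\cdot x)\,[k]^\top S[k]\big)=\Gamma''(k\cdot x)\,S .
\end{equation}
For a pair $W=(\Psi,\Phi)$, where $\Psi$ is a vector field, and for $\bar B\in\R^3$, we write
\[
A:=\curl\Psi,\qquad w:=\curl A,\qquad\CL_{\bar B}W:=\CK\Phi+\nu DA-\bar B\odot w .
\]
The fields $\nabla A$, $w$ and $\CL_{\bar B}W$ are linear functions of $\nabla^2W$, and
\begin{equation}\label{eq:L}
\dv(\bar B\odot w+\CL_{\bar B}W)=\nu\Delta A .
\end{equation}

\begin{lem}\label{lem:freeze}
Let $\nu>0$ and $|\bar B|\leq50$, and let $E\in C^\alpha(\overline P)$ be a symmetric matrix field on a cube $P$. There are a divergence free Lipschitz field $A_1$ vanishing outside $P$, a partition $\CQ$ of $P$ with $|\CQ|\lesssim r_P^d$, and a symmetric field $E'$, constant on each $P'\in\CQ$, such that
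\[
\dv\big(\bar B\odot\curl A_1+(E'-E)\one_P\big)\equiv\nu\Delta A_1,\qquad\|E'\|_{L^\infty}+\|\nabla A_1\|_{P'}\leq C_\nu\|E\|_P .
\]
\end{lem}
\begin{proof}
Assume $r_P=1$. Extend $E$ to a $3$-periodic symmetric field with mean zero and comparable $C^\alpha$ norm. On the torus, solve
\[
\bar B\cdot\nabla w+\nu\curl w+\nabla\pi=\dv E,\qquad\dv w=0,
\]
with $w$ and $\pi$ of mean zero. On $\xi^\perp$, the symbol of $\bar B\cdot\nabla+\nu\curl$ has the nonzero eigenvalues $i\bar B\cdot\xi\pm\nu|\xi|$. So $w$ and $\pi$ are obtained from $E$ by smooth multipliers of degree zero, which are bounded on $C^\alpha$.

Let $\Psi:=(-\Delta)^{-1}w$ and $A:=\curl\Psi$. The field $\bar B\odot w-\nu DA+\pi I-E$ is symmetric and divergence free, with mean zero. Applying \eqref{eq:K} to each Fourier mode, we write it as $\CK\Phi$. Thus $W=(\Psi,\Phi)$ satisfies $\CL_{\bar B}W=\pi I-E$ and $\|\nabla^2W\|_P\leq C_\nu\|E\|_P$. Take $\widetilde W$ from Lemma \ref{lem:flat}, set $E':=-\CL_{\bar B}\widetilde W$, and apply \eqref{eq:L} to $W-\widetilde W\in W_0^{2,\infty}(P)$.
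\end{proof}

\section{Removing a constant stress}
In this section $0\leq\nu\leq1$, and no constant depends on $\nu$.

\begin{dfn}
Let $\bar B\in\R^3$ and let $\bar R$ be a symmetric matrix. A \emph{correction} of $(\bar B,\bar R)$ in a cube $Q$ is a triple $(A,R,\CQ)$ with the following properties. The field $A$ is continuous and divergence free on $\R^3$. The field $w:=\curl A$ and the symmetric matrix field $R$ are bounded, and $A$ and $R$ vanish outside $Q$. On each cube of the partition $\CQ$ of $Q$, $A$ is affine and $R$ is constant. Finally, for some distribution $\pi$,
\begin{equation}\label{eq:corr}
\dv\big(\bar B\odot w+w\otimes w+R-\bar R\one_Q\big)-\nu\Delta A=\nabla\pi .
\end{equation}
\end{dfn}

We write $w_P$ and $R_P$ for the values on $P\in\CQ$. Since $A$ is affine on $P$,
\begin{equation}\label{eq:inv}
r_P|w_P|+\|A\|_P\lesssim\|A\|_{L^\infty}.
\end{equation}
Corrections can be composed. Suppose that in each $P\in\CQ$ we take a correction of $(\bar B+w_P,\bar R_P)$, with uniform bounds. Adding the identities \eqref{eq:corr}, we get a correction of $(\bar B,\bar R)$. Its potential is the sum of the potentials, and its error on $P$ is $R_P-\bar R_P$ plus the new error.

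\subsection{Sheets in one direction}

\begin{lem}\label{lem:one}
Let $|\bar B|\leq60$, $|\omega|=1$, $0<\theta\leq1/4$, $\lambda\geq1$ and $0<\tau\leq1$. In any cube $Q$ there is a correction of $(\bar B,\theta\,\omega\otimes\omega)$ with $\pi=0$, whose partition splits as $\CQ=\CQ_{\rm sheet}\cup\CQ_{\rm collar}\cup\CQ_{\rm core}$, with
\begin{equation}\label{eq:one1}
|\CQ|\leq C_{\lambda,\tau}r_Q^d,\qquad|\CQ_{\rm sheet}|\leq C_{\lambda,\tau}\theta^\gamma r_Q^d,\qquad|\CQ_{\rm collar}|\leq C_\lambda\tau^\gamma r_Q^d .
\end{equation}
Moreover, there is a function $t:Q\to[0,1]$, vanishing outside the sheet cubes, such that
\begin{gather}
|w-t\omega|\leq C\theta,\qquad\int_Qt\leq C\theta r_Q^3,\qquad|A|\leq C\theta r_Q,\label{eq:one2}\\
|R|\leq C\big(\theta/\lambda+\theta^2+\nu\theta+\nu t\big)\ \text{ in }Q,\qquad|R|\leq C\theta(\theta+\nu)\ \text{ on core cubes}.\label{eq:one3}
\end{gather}
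The constant $C$ does not depend on $\lambda$ or $\tau$.
\end{lem}
\begin{proof}
Assume $Q=(0,1)^3$, and choose a unit vector $k$ orthogonal to $\omega$ and $\bar B$.

\emph{The laminate.} The function $\varrho(x):=\big(\sum_i(x_i(1-x_i))^{-1}\big)^{-1}$ is comparable to the distance to $\partial Q$, and $|\nabla^i\varrho|\lesssim\varrho^{1-i}$. Choose smooth functions $\chi_j\geq0$ of $\varrho$, for $j\geq0$, with $\sum\chi_j^2=1$ in $Q$ and $|\nabla^i\chi_j|\lesssim(2^j/\tau)^i$. We take $\chi_0$ supported in $\{\varrho>\tau/2\}$, and $\chi_j$ supported in $\{2^{-j-1}\tau<\varrho<2^{-j+1}\tau\}$ for $j\geq1$.

Let $\ell_j:=2^{-j}\tau/\lambda$. Let $\iota_j$ be the indicator function of $\ell_j([\frac13,\frac13+\theta]+\Z)$, and let $g_j:=\iota_j-\theta$. These functions will be evaluated at $k\cdot x$. Since $\iota_j\iota_{j+1}=0$, the mean of $g_jg_{j'}$ is $m_{jj'}:=\theta\delta_{jj'}-\theta^2$ whenever $|j-j'|\leq1$. Let $\Gamma_j$ and $\Gamma_{jj'}$ be the periodic functions of mean zero with
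\[
\Gamma_j''=g_j,\qquad\Gamma_{jj'}''=g_jg_{j'}-m_{jj'} .
\]
Each of them satisfies $|\Gamma|\lesssim\theta\ell_j^2$ and $|\Gamma'|\lesssim\theta\ell_j$. Define $W=(\Psi,\Phi)\in W_0^{2,\infty}(Q)$ by
\[
\Psi:=-\sum_j\chi_j\Gamma_j\,\omega,\qquad
\Phi:=[k]^\top\Big(\sum_j\chi_j\Gamma_j\,\bar B\odot\omega+\sum_{|j-j'|\leq1}\chi_j\chi_{j'}\Gamma_{jj'}\,\omega\otimes\omega\Big)[k].
\]
Put $t:=\sum\chi_j\iota_j\in[0,1]$ and $w_*:=\sum\chi_jg_j\,\omega=t\omega+O(\theta)$. The terms of $\nabla^2W$ in which a cut-off is differentiated are $O(\theta/\lambda)$. By \eqref{eq:K} and $k\cdot\omega=0$, we get $w=w_*+O(\theta/\lambda)$ and
\[
\CK\Phi=\bar B\odot w_*+w_*\otimes w_*-\Big(\theta-\theta^2\big(\textstyle\sum_j\chi_j\big)^2\Big)\omega\otimes\omega+O(\theta/\lambda).
\]
Set $R:=\theta\,\omega\otimes\omega\,\one_Q+\CL_{\bar B}W-w\otimes w$. By \eqref{eq:L}, the identity \eqref{eq:corr} holds with $\pi=0$. In $Q$ we have
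\[
R=\theta^2\big(\textstyle\sum_j\chi_j\big)^2\omega\otimes\omega+\nu DA+O(\theta/\lambda),\qquad|DA|\lesssim t+\theta,\qquad|A|\lesssim\theta .
\]
The term $O(\theta/\lambda)$ is absent where $\varrho\geq\tau$.

\emph{The partition.} Subdividing a Whitney decomposition, partition $Q$ into cubes $P$ with $r_P\sim\min(\varrho,\tau)/\lambda$. Their content is at most $C_{\lambda,\tau}$. Those meeting $\{\varrho<\tau\}$ have content at most $C_\lambda\tau^\gamma$.

A cube $P$ meets the supports of boundedly many $\chi_j$, all with $\ell_j\sim r_P$. For these $j$, it meets boundedly many of the slabs $\{\iota_j=1\}$. Their thickness is $O(\theta r_P)$, so $\int_Q t\lesssim\theta$. Apply Lemma \ref{lem:cut} to $P$ and the planes bounding these slabs. A resulting cube is a \emph{sheet} cube if it lies in one of the slabs, in which case its side is $O(\theta r_P)$. Any other cube is a \emph{core} cube if it lies in $\{\varrho\geq\tau\}$, and a \emph{collar} cube if not. This gives \eqref{eq:one1}.

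On each resulting cube $P'\subset P$, the relevant $\Gamma''$ are constant. They are $O(1)$ on sheet cubes and $O(\theta)$ on the others. Hence $|\nabla^3W|\lesssim(\lambda r_P)^{-1}$ on sheet cubes, and $|\nabla^3W|\lesssim\theta(\lambda r_P)^{-1}$ on the others. In both cases $[\nabla^2W]_{P'}\lesssim\theta/\lambda$, and on core cubes $\nabla^2W$ is constant.

Finally, apply Lemma \ref{lem:flat} in each sheet or collar cube, let the subcubes inherit its type, and define $R$ by the same formula. The contents grow by a bounded factor and $\nabla^2W$ changes by $O(\theta/\lambda)$, so all the estimates persist.
\end{proof}

\subsection{The basic step and its iteration}

\begin{lem}\label{lem:cycle}
There are constants $K\geq C_0\geq1$ with the following property. For every $0<\ep\leq1/4$ there are $C_*,e_0,\nu_0>0$, with $2Ke_0\leq1$ and $20K^2\nu_0\leq1$, such that the following holds. Suppose
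\[
\nu\leq\nu_0,\qquad|\bar B|\leq51,\qquad|\bar R|\leq e,\qquad0<e\leq e_0,
\]
and let $n$ be a unit vector with $\bar B=-|\bar B|n$. Then in any cube $Q$ there is a correction of $(\bar B,\bar R)$ with $\pi=C_0e\one_Q$ and
\begin{gather}
|w|\leq7,\qquad w\cdot n\geq\tfrac25|w|-Ke,\qquad\|w\|_{L^1}\leq Ker_Q^3,\qquad|A|\leq Ker_Q,\label{eq:c1}\\
|R_P|\leq\ep e+K\nu|w_P|\leq e_0,\qquad|R_P|r_P\leq\tfrac12er_Q\qquad(P\in\CQ),\label{eq:c2}\\
|\CQ|\leq C_*r_Q^d,\qquad\sum_{P\in\CQ}|R_P|^\gamma r_P^d\leq\tfrac12e^\gamma r_Q^d .\label{eq:c3}
\end{gather}
\end{lem}
\begin{proof}
Let $\omega_1=n$ be a vertex of a regular icosahedron inscribed in the unit sphere, and let $\omega_2,\dots,\omega_6$ be its neighbours. Then $\omega_i\cdot n\geq1/\sqrt5>2/5$. The matrices $\omega_i\otimes\omega_i$ form a basis of the symmetric matrices, and their sum is $2I$. So, for an absolute constant $C_0$,
\[
\bar R+C_0eI=\sum_{i=1}^6\theta_i\,\omega_i\otimes\omega_i,\qquad e\leq\theta_i\leq C_0e .
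\]
We remove these six terms in turn. At stage $i$, we apply Lemma \ref{lem:one} with $(\theta_i,\omega_i)$ in every cube of the current partition, using the current value of the field there. Call a cube \emph{pure} if it and all its ancestors are core cubes, counting $Q$ as pure. We use $\tau=\tau_i$ on pure cubes and $\tau=1$ on the others.

By \eqref{eq:one2}, $w=\sum t_i\omega_i+O(e)$. For small $e_0$ the field stays in the ball of radius $60$. We obtain \eqref{eq:c1}, and also $\sum t_i\lesssim|w|+e$, with constants independent of $\lambda$ and the $\tau_i$. The error $R$ is the sum of the six errors, so
\begin{equation}\label{eq:c4}
|R|\leq C\big(e/\lambda+e^2+\nu e+\nu\textstyle\sum_it_i\big).
\end{equation}
This fixes $K$. Now fix $\lambda$ large in terms of $\ep$. If $e_0$ is small, and $\nu_0$ is small in terms of $e_0$, we get the first part of \eqref{eq:c2}. The second part follows because $|w_P|r_P\lesssim Ker_Q$ by \eqref{eq:inv}.

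Consider the final cubes whose first non-core ancestor (possibly the cube itself) is a collar cube of stage $i$. By \eqref{eq:one1}, their content is at most
\[
\Big(\prod_{j<i}C_{\lambda,\tau_j}\Big)\,C_\lambda\tau_i^\gamma\,C_{\lambda,1}^{6-i}\,r_Q^d .
\]
Choose $\tau_1,\dots,\tau_6$ successively so that each of these quantities is at most $r_Q^d/36$. Then, for some $C_*$, the total content is at most $C_*r_Q^d$. The final cubes contained in a sheet cube of some stage have content at most $C_*e^\gamma r_Q^d$.

On the latter cubes $|R|\leq e_0$. On all the others $|R|\leq e$, by \eqref{eq:c4}. On pure cubes $|R|\leq Ce(e+\nu)$. Therefore
\[
\sum_P|R_P|^\gamma r_P^d\leq\Big(C_*e_0^\gamma+\frac16+CC_*(e_0+\nu_0)^\gamma\Big)e^\gamma r_Q^d .
\]
Decreasing $e_0$ and then $\nu_0$, we obtain \eqref{eq:c3}.
\end{proof}

\begin{prop}\label{prop:box}
Let $e_0,\nu_0$ be given by Lemma \ref{lem:cycle} with $\ep=1/4$. Suppose $\nu\leq\nu_0$, $|\bar B|\leq50$, $|\bar R|\leq e\leq e_0$ and $0<\delta\leq1$. Then in any cube $Q$ there is a correction of $(\bar B,\bar R)$ such that
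\begin{gather}
|R|\leq\delta e,\qquad|A|\leq2Ker_Q,\qquad|\CQ|\leq C\delta^{-\gamma}r_Q^d,\label{eq:b1}\\
|\bar B+w|+\tfrac1{10}|w|\leq M:=\max\{|\bar B|+2Ke,\,48\}.\label{eq:b2}
\end{gather}
\end{prop}
\begin{proof}
Start from $A=0$, $R=\bar R\one_Q$ and $\CQ=\{Q\}$. Call a cube $P$ \emph{active} if $|R_P|>\delta e$. In each generation, apply Lemma \ref{lem:cycle} in every active cube, with $|R_P|$ in place of $e$, and leave the other cubes alone.

We claim that the field $B$ and the error $R$ always satisfy
\begin{equation}\label{eq:V}
V:=|B|+\tfrac1{10}|B-\bar B|+2K|R|\leq M .
\end{equation}
Since $M\leq51$, this shows that the lemma remains applicable. Let one step change $(B,R)$ into $(B+w,R')$. If $|B|\leq30$, the new value of $V$ is at most $37+8.7+1<48$. If $|B|>30$, then \eqref{eq:c1} gives
\[
|B+w|\leq|B|-w\cdot n+\frac{|w|^2}{2|B|}\leq|B|-\tfrac14|w|+K|R| .
\]
Also $2K|R'|\leq K|R|+|w|/10$ by \eqref{eq:c2}. So in this case $V$ does not increase. This proves \eqref{eq:V}.

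By \eqref{eq:c2} and \eqref{eq:c3}, the cubes created in generation $m$ satisfy
\begin{equation}\label{eq:gen}
|R_P|r_P\leq2^{-m}er_Q,\qquad\sum_P|R_P|^\gamma r_P^d\leq2^{-m}e^\gamma r_Q^d .
\end{equation}
Hence the potentials converge uniformly, and $|A|\leq2Ker_Q$. The active cubes of generation $m$ have content at most $2^{-m}\delta^{-\gamma}r_Q^d$, so their total measure tends to zero. The inactive cubes of all generations therefore form a partition. Its content is at most $(1+2C_*\delta^{-\gamma})r_Q^d$, since each of its cubes other than $Q$ has an active parent. The identity \eqref{eq:corr} passes to the limit by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}
Let $\nu=0$ and $Q=(0,1)^3$. Fix a unit vector $n$ and small numbers $\ep$ and $e\leq e_0(\ep)$. Apply Lemma \ref{lem:cycle} to $(\bar B,\bar R)=(0,0)$ with this $e$, and call the resulting field $w_0$. Continue as in the proof of Proposition \ref{prop:box}, but let every cube with nonzero error be active. Let $w_1,w_2,\dots$ be the successive increments of the field.

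The estimates \eqref{eq:V} and \eqref{eq:gen} hold as before. By \eqref{eq:c2}, the error treated by $w_m$ is at most $\ep^me$, so $\|w_m\|_{L^1}\leq K\ep^me$. Thus $B:=\sum w_m$ is a steady Euler flow supported in $\overline Q$, with $|B|\leq48$ and $|\mathfrak p|\leq2C_0e$.

For $m\geq1$, apply Lemma \ref{lem:besov} in each cube $P$ of generation $m$, with $a=|R_P|r_P$. This is allowed, up to a constant factor, by \eqref{eq:inv} and \eqref{eq:c1}. We find
\[
\|w_m\|_{B^\sigma_{1,\infty}}\lesssim C_*\sum_P(|R_P|r_P)^{2\gamma}r_P^d\lesssim C_*2^{-m}.
\]
Likewise $w_0\in B^\sigma_{1,\infty}$. The stated regularity follows from \eqref{eq:interp}.

It remains to compute the flux. If $R$ is the error after the first step, then $w_0\otimes w_0+R-C_0eI\one_Q$ is divergence free with compact support. Its integral therefore vanishes, and taking the trace gives $\int|w_0|^2\geq e$. Since $\int|w_0|\leq Ke$, the Cauchy-Schwarz inequality yields $\int|w_0|^3\geq e/K$. Using \eqref{eq:c1} and $\|B-w_0\|_{L^1}\leq2K\ep e$, we obtain
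\[
n\cdot\int\Big(\frac{|B|^2}2+\mathfrak p\Big)B\,dx\geq\frac e{5K}-CK\ep e-CK^2e^2
\]
with an absolute constant $C$. As $K$ does not depend on $\ep$, this is positive when $\ep$ and then $e$ are small. A compactly supported field with nonzero integral is not divergence free. \qed

\section{Existence and non-uniqueness in critical spaces}
We prove Theorem \ref{thm:1} and Theorem \ref{thm:2} (1) in five steps. Fix $\sigma\in(2s,1)$, and let $K,e_0,\nu_0$ be as in Proposition \ref{prop:box}. A dilation reduces us to $h=1$, with $\mu,\nu$ replaced by $\mu/h,\nu/h$. Then \eqref{eq:H} reads
\begin{equation}\label{eq:H2}
\begin{aligned}
-\mu\Delta u+\dv(u\otimes u-B\otimes B)&\equiv\dv F,\\
\nu\curl B+\dv(B\otimes B)-u\times B&\equiv G .
\end{aligned}
\end{equation}

\textbf{Step 1: Reduction to an equation in a cube.}
Let $q:=3/\gamma$, and set
\[
X:=H^1\cap W^{1,q}\hookrightarrow C^\alpha,\qquad Y:=L^{6/5}\cap L^q,\qquad Z:=L^2\cap L^\infty .
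\]
Let $\mathcal P$ be the Leray projector and $\curl^{-1}:=(-\Delta)^{-1}\curl$. The operators $\curl^{-1}$ and $(-\Delta)^{-1}\mathcal P\dv$ map $Y$ into $X$, and $\curl^{-1}\dv$ is bounded on $Y$ and on the algebra $X$.

Replacing $F$ by $D\Delta^{-1}\mathcal P\dv F$, we may assume that $F\in Y$ is symmetric. Given $0<\ep_1<1$, choose a symmetric $F_1\in C_c^\infty$ and then a divergence free $H\in C_c^\infty$ such that
\[
F_2:=F-F_1,\qquad b_*:=\nu^{-1}\curl^{-1}(G+\dv F_1)-H
\]
satisfy $\|F_2\|_Y+\|b_*\|_X\leq\ep_1$. Note that $\|H\|_{L^2\cap L^q}$ is bounded independently of $\ep_1$. If $f=g=0$, we take $F=G=F_1=H=0$.

For $\|A\|_Z\leq\ep_1$, consider the following system for $(v,b)\in X^2$:
\begin{equation}\label{eq:vb}
\left\{\begin{aligned}
v&=(-\mu\Delta)^{-1}\mathcal P\dv\big(F_2+b\otimes b-u\otimes u+T\big),\\
b&=b_*+\nu^{-1}\curl^{-1}\big(u\times(H+b)-A\times\curl v-\dv(b\otimes b)\big),
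\end{aligned}\right.
\end{equation}
where
\[
\kappa:=\nu/\mu,\qquad u:=v-\kappa A,\qquad T:=\kappa A\otimes A-v\odot A .
\]
Apart from the data and the term $u\times H$, the right-hand sides are bounded quadratic maps from $Z\times X^2$ to $X$. For a large constant $L$ and small $\ep_1$, they define a contraction on a ball of radius $O(\ep_1)$ for the norm $L\|v\|_X+\|b\|_X$. We obtain a map $A\mapsto(v,b)$ with
\begin{equation}\label{eq:lip}
\|v-v'\|_X\lesssim\ep_1\|A-A'\|_Z,\qquad\|b-b'\|_X\lesssim\|A-A'\|_Z .
\end{equation}
We fix $\ep_1$ so small that $A\mapsto u$ is injective. If $f=g=0$, then $A=0$ gives $v=b=0$.

Fix a cube $Q_0$ containing the supports of $F_1$ and $H$. From now on, $A$ is continuous, divergence free and zero outside $Q_0$, with $\curl A\in L^\infty$. In particular $\nabla A\in L^p$ for all $1<p<\infty$. We require $|A|\leq a_*$, where $a_*$ is so small that this implies $\|A\|_Z\leq\ep_1$. Put $B:=H+b+\curl A$. We claim that $(u,B)$ solves \eqref{eq:H2} as soon as
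\begin{equation}\label{eq:loc}
\dv\Sigma(A)\equiv\nu\Delta A,\qquad\text{where}\quad\Sigma(A):=B\otimes B-b\otimes b-T+F_1 .
\end{equation}
Indeed, \eqref{eq:loc} says that $\dv(B\otimes B)\equiv\nu\Delta A+\dv(b\otimes b+T-F_1)$. The formula for the gradient of a scalar product gives $u\times\curl A\equiv\dv T-A\times\curl v$. Modulo gradients, the left-hand sides of \eqref{eq:H2} are therefore
\begin{gather*}
-\mu\Delta v+\dv(u\otimes u-b\otimes b-T+F_1),\\
\nu\curl(H+b)+\dv(b\otimes b-F_1)-u\times(H+b)+A\times\curl v .
\end{gather*}
The claim now follows from \eqref{eq:vb}. Note that $\Sigma(A)$ vanishes outside $Q_0$.

All these equations are preserved if we divide $\mu,\nu,A,v,b,H$ by a positive number, and $F,F_1,G$ by its square. We may thus assume that $\nu\leq\nu_0$, and that $A=0$ gives $|B|\leq1/2$ and $|\Sigma(0)|\leq e_0/2$. If $f=g=0$, we divide by exactly $\nu/\nu_0$.
\medskip

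\textbf{Step 2: Approximate solutions.}
Below, constants may depend on everything fixed so far. They do not depend on a large integer $N$, or on a small number $\eta$ which is chosen after $N$.

Let $0<a\leq\eta^2$. An \emph{approximate solution of level $a$} consists of a field $A$ as above, a symmetric field $R$ vanishing outside $Q_0$, a partition $\CQ$ of $Q_0$ with finite content, and numbers $e_Q>0$, such that
\begin{equation}\label{eq:sub}
\dv(\Sigma(A)+R)\equiv\nu\Delta A
\end{equation}
and, for all $Q\in\CQ$,
\begin{gather}
\|R\|_Q\leq e_Q\leq\eta,\qquad[B]_Q\leq\eta,\qquad r_Q\leq\eta,\qquad e_Qr_Q\leq a,\label{eq:a1}\\
\|B\|_Q+(4K+2)e_Q+\sqrt a\leq50,\qquad\|A\|_Q+\sqrt a\leq a_* .\label{eq:a2}
\end{gather}

If $A'=A+\dot A$ and $\dot w:=\curl\dot A$, then, with primes denoting the quantities attached to $A'$,
\begin{equation}\label{eq:diff}
\begin{aligned}
\Sigma(A')-\Sigma(A)&=B\odot\dot w+\dot w\otimes\dot w+\mathcal E,\\
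\mathcal E&:=(b'-b)\odot(B-b+\dot w)-(T'-T).
\end{aligned}
\end{equation}
Suppose that $Q'$ has side at most one and that $A$, $\dot A$, $B$, $\dot w$ are bounded in the norm $\|\cdot\|_{Q'}$. Then \eqref{eq:lip} gives
\begin{equation}\label{eq:E}
\|b'-b\|_{Q'}+\|\mathcal E\|_{Q'}\lesssim\|\dot A\|_{L^\infty}+\|\dot A\|_{Q'} .
\end{equation}

\textbf{Step 3: Improvement of an approximate solution.}
From an approximate solution of level $a$, we construct one of level $a':=\eta^{3/4}a$ such that
\begin{equation}\label{eq:step}
|\CQ'|\leq\eta^{-5\gamma/4}|\CQ|,\qquad\|\dot A\|_{L^\infty}\lesssim a,\qquad\|\dot w\|_{B^\sigma_{1,\infty}}\lesssim a^{2\gamma}|\CQ'| .
\end{equation}

Let $Q\in\CQ$ and $e:=e_Q$. Divide $Q$ into $N^3$ equal cubes $P$, and let $\bar B,\bar R$ be the values of $B,R$ at the centre of $P$. Then
\[
\|B-\bar B\|_P\leq2N^{-\alpha}[B]_Q,\qquad\|R-\bar R\|_P\leq2N^{-\alpha}e .
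\]
Apply Lemma \ref{lem:freeze} in $P$ with $E=R-\bar R$. We get $A_1$, $w_1=\curl A_1$ and cubes $P'$ with $\|\nabla A_1\|_{P'}\lesssim N^{-\alpha}e$. For large $N$, the constant matrix $\bar R+E'$ on $P'$ has norm at most $2e$.

In each $P'$, apply Proposition \ref{prop:box} to $(\bar B,\bar R+E')$, with $2e$ in place of $e$ and $\delta=\eta/N$. We get $A_2$, $w_2$, $R_2$ and cubes $Q'$. All these cubes together form $\CQ'$, and
\[
|\CQ'|\lesssim N^{3-d}(N/\eta)^\gamma|\CQ| .
\]
For small $\eta$, this gives the first bound in \eqref{eq:step}.

Set $\dot A:=A_1+A_2$. By \eqref{eq:inv}, \eqref{eq:b1} and \eqref{eq:b2},
\begin{equation}\label{eq:dot}
|w_2|\leq101,\qquad\|\dot A\|_{Q'}+r_{Q'}\big(\|w_1\|_{Q'}+|w_2|\big)\lesssim er_Q\leq a .
\end{equation}
Together with Lemma \ref{lem:besov}, this proves the rest of \eqref{eq:step}. For any fixed $C$ and small $\eta$, we have
\begin{equation}\label{eq:sqrt}
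Ca+\sqrt{a'}\leq\sqrt a .
\end{equation}
So the second inequality in \eqref{eq:a2} holds for $A'$, and $(v',b')$ is well defined.

Adding the identities for $A_1$ and $A_2$ over all cubes gives
\[
\dv(\bar B\odot\dot w+w_2\otimes w_2+R_2-R)\equiv\nu\Delta\dot A .
\]
By \eqref{eq:diff}, the field $A'$ satisfies \eqref{eq:sub} with the error
\[
R':=R_2-(B-\bar B)\odot\dot w-w_1\odot w_2-w_1\otimes w_1-\mathcal E .
\]
By \eqref{eq:E} and \eqref{eq:dot}, for some constant $\Lambda$ and large $N$,
\[
\|R'\|_{Q'}\leq CN^{-\alpha}\eta\,(|w_2|+e)+\Lambda a\leq e_{Q'}:=\frac\eta{200}(|w_2|+e)+\Lambda a .
\]

We now check the remaining conditions. Since $|w_2|\leq101$ and $a\leq\eta^2$, we have $e_{Q'}\leq\eta$. By \eqref{eq:dot} and $r_{Q'}\leq\eta$, we have $e_{Q'}r_{Q'}\leq C\eta a\leq a'$. From $B'=B+w_1+w_2+(b'-b)$ we get
\[
[B']_{Q'}\leq CN^{-\alpha}\eta+Ca\leq\eta,\qquad\|B'\|_{Q'}\leq|\bar B+w_2|+[B]_Q+e+Ca .
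\]
Moreover, $(4K+2)e_{Q'}\leq|w_2|/10+e+Ca$. Hence \eqref{eq:b2}, \eqref{eq:sqrt} and \eqref{eq:a2} yield
\[
\|B'\|_{Q'}+(4K+2)e_{Q'}+\sqrt{a'}\leq\max\{|\bar B|+4Ke,\,48\}+[B]_Q+2e+\sqrt a\leq50 .
\]
This completes the step. The numbers $N$ and $\eta$ are now fixed, and constants may depend on them.
\medskip

\textbf{Step 4: Passage to the limit.}
Start from an approximate solution of level $a_0$, with field $A^0$ and partition $\CQ_0$. Step 3 produces approximate solutions $A^m$ with
\[
a_m=\eta^{3m/4}a_0,\qquad a_m^{2\gamma}|\CQ_m|\leq\eta^{\gamma m/4}a_0^{2\gamma}|\CQ_0| .
\]
By \eqref{eq:step}, $A^m$ converges uniformly to some $A$, and
\begin{equation}\label{eq:lim}
\|A-A^0\|_{L^\infty}\lesssim a_0,\qquad\|\curl(A-A^0)\|_{B^\sigma_{1,\infty}}\lesssim a_0^{2\gamma}|\CQ_0| .
\end{equation}
The fields $\curl A^m$ are uniformly bounded and converge in $L^1$, and $(v^m,b^m)$ converges in $X^2$. By \eqref{eq:a1} and Lemma \ref{lem:besov}, the errors tend to zero in $L^1$. Thus $A$ satisfies \eqref{eq:loc}, and $(u,B)$ is a weak solution.

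We have $|B|\leq50$ in $Q_0$, $B=b$ outside $Q_0$, and $u\in H^1\cap L^\infty$. If $\curl A^0\in B^\sigma_{1,\infty}$, then \eqref{eq:interp} gives $\curl A\in B^{\sigma/2}_{2,\infty}\hookrightarrow H^s$. In that case $(u,B)\in S_s$.
\medskip

\textbf{Step 5: Choice of the first approximation.}
Fix a nonzero divergence free field $A_\star\in C_c^\infty(Q_0)$. For small $t>0$, the pair
\[
A=tA_\star,\qquad R=\nu DA-\Sigma(A)
\]
satisfies \eqref{eq:sub}. Moreover $B,R\in C^\alpha(\overline{Q_0})$, with $|B|\leq1$, $|R|\leq e_0$ and $|A|\leq a_*/2$. Divide $Q_0$ into equal cubes $P$ of small side $r$.

\emph{Proof of Theorem \ref{thm:1}.} In each $P$, apply Proposition \ref{prop:box} to the values $(\bar B,\bar R)$ at the centre, with $e=e_0$ and $\delta=\eta/2$. Call the result $\dot A$, $\dot w$, $R_2$. By \eqref{eq:diff}, the field $A^0:=tA_\star+\dot A$ satisfies \eqref{eq:sub} with the error
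\[
R^0:=R_2+(R-\bar R)-(B-\bar B)\odot\dot w-\mathcal E .
\]
On each cube $Q$ of the resulting partition, \eqref{eq:inv}, \eqref{eq:b1}, \eqref{eq:b2} and \eqref{eq:E} give
\[
\|\dot A\|_Q\lesssim r,\qquad\|R^0\|_Q\leq\eta/2+Cr^\alpha,\qquad[B^0]_Q\lesssim r^\alpha,\qquad\|B^0\|_Q\leq48+Cr^\alpha .
\]
For small $r$, this is an approximate solution of level $a_0=\eta r$, with $e_Q=\eta$. By Lemma \ref{lem:besov}, $\curl A^0\in B^\sigma_{1,\infty}$. Step 4 now gives a solution in $S_s$ whose potential is within $Cr$ of $tA_\star$. Since $t$ and $r$ are arbitrary small numbers and $A\mapsto u$ is injective, there are infinitely many solutions. \qed

\emph{Proof of Theorem \ref{thm:2} (1).} Now $\|B\|_{C^\alpha}+\|R\|_{C^\alpha}\leq C_1t$. Fix $r\leq\eta$. For small $t$, the field $A^0=tA_\star$ with the cubes $P$ is itself an approximate solution, with $e_P=C_1t$ and level $a_0=C_1tr$.

By \eqref{eq:lim}, the limit satisfies $\|A-tA_\star\|_{L^\infty}\lesssim tr$. We fix $r$, independently of $t$, so small that this forces $A\neq0$. Then $u\neq0$. As $t\to0$, \eqref{eq:lim} and \eqref{eq:interp} show that $A\to0$ in $H^1\cap L^\infty$ and $\curl A\to0$ in $H^s$. By \eqref{eq:lip}, $(v,b)\to0$ in $X^2$. In the original variables, $\|B\|_{L^\infty}\leq50\nu/(\nu_0h)$. \qed

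\section{Uniqueness for continuous or small magnetic fields}\label{sec:rigid}
We prove Theorem \ref{thm:2} (2). Under either hypothesis there is a divergence free field $B^\sharp$, bounded with all its derivatives, such that $\|B-B^\sharp\|_{L^\infty}\leq\nu/(8h)$. Indeed, take a mollification of $B$, or zero. For small $y\in\R^3$, put
\[
V:=B(\cdot+y)-B,\qquad\beta:=\tfrac12\big(B+B(\cdot+y)\big)-B^\sharp,
\]
so that $h\|\beta\|_{L^\infty}\leq\nu/4$. The second equation of \eqref{eq:H} gives
\[
\nu\curl V+hB^\sharp\cdot\nabla V+hV\cdot\nabla B^\sharp+h\dv(\beta\odot V)\equiv(u\times B)(\cdot+y)-u\times B .
\]
All the terms are in $H^{-1}$. We test with the divergence free field $\mathcal MV\in H^1$, where $\mathcal M:=(1-\Delta)^{-1}\curl$. The first term gives $\nu\|V\|_{L^2}^2-\nu\|V\|_{H^{-1}}^2$. Since $\mathcal M$ is self-adjoint and $B^\sharp\cdot\nabla$ is skew-adjoint,
\[
\langle B^\sharp\cdot\nabla V,\mathcal MV\rangle=\tfrac12\big\langle[\mathcal M,B^\sharp\cdot\nabla]V,V\big\rangle .
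\]
The operator $B^\sharp\cdot\nabla$ is scalar, so the commutator is a pseudodifferential operator of order $-1$. Using also $\|\nabla\mathcal MV\|_{L^2}\leq\|V\|_{L^2}$, we obtain
\[
\nu\|V\|_{L^2}^2\leq\frac\nu2\|V\|_{L^2}^2+C\big(\|V\|_{H^{-1}}+|y|\,\|u\times B\|_{L^2}\big)\|V\|_{L^2}.
\]
Now $\|V\|_{H^{-1}}\leq|y|\,\|B\|_{L^2}$. Hence $\|V\|_{L^2}\lesssim|y|$, that is, $B\in H^1$.

It remains to show that a solution in $L^2\cap L^\infty$ with $B\in H^1$ vanishes. The first equation of \eqref{eq:H} gives $u\in H^1$. With $J:=\curl B$, the field $\nu J+hJ\times B-u\times B$ is a gradient in $L^2$. Testing it with $J$, and the first equation with $u$, we find
\[
\nu\|J\|_{L^2}^2=\int(u\times B)\cdot J=-\int(J\times B)\cdot u=-\mu\|\nabla u\|_{L^2}^2 .
\]
Therefore $u=B=0$. \qed

\end{document}
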